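\documentclass[11pt]{amsproc}

\usepackage{amsmath, amsthm, amssymb, amsfonts}

\def\AA{{\mathbb A}}
\def\FF{{\mathbb F}}
\def\NN{{\mathbb N}}
\def\Spec{\mathrm{Spec}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\title[]{On the return times of orbits in affine varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short, self-contained proof of the weak Dynamical Mordell-Lang theorem of Petsche and of Bell-Ghioca-Tucker: the times at which an orbit in an affine variety visits a Zariski-closed subset form a finite union of infinite arithmetic progressions together with a set of Banach density zero. The proof is valid over any field. It selects a single closed set, minimal among those which the orbit visits with positive density, and uses its minimality twice. Neither ergodic theory nor an induction over dynamical systems is needed.
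\end{abstract}

\maketitle

\section{Introduction}

Consider a self-morphism $\phi$ of an affine variety $X$, with iterates $\phi^n$ indexed by $\NN=\{0,1,2,\dots\}$, and a point $\alpha\in X$. The position of the orbit of $\alpha$ relative to a subset $V$ of $X$ is recorded by the {\em return set}
\begin{equation*}
R(V)=\{n\in\NN\mid\phi^n(\alpha)\in V\}.
\end{equation*}

There is an obvious way for $R(V)$ to be large. Suppose that $V$ contains a set $M$ with $\phi^a(M)\subseteq M$ for some $a\geq1$, and that the orbit lies in $M$ at some time $b$. Then $R(V)$ contains the infinite arithmetic progression $a\NN+b=\{b,b+a,b+2a,\dots\}$. Two theorems of Petsche \cite{Petsche} say that, for closed $V$, such progressions account for all but a negligible part of $R(V)$. The purpose of this note is to give a simpler proof of both.

\begin{thm}\label{ThmOne}
For every self-morphism $\phi$ of an affine variety $X$, every $\alpha\in X$, and every Zariski-closed $V\subseteq X$, the return set $R(V)$ either contains an infinite arithmetic progression or has Banach density zero.
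\end{thm}

\begin{thm}\label{ThmTwo}
For every self-morphism $\phi$ of an affine variety $X$, every $\alpha\in X$, and every Zariski-closed $V\subseteq X$, there is a decomposition $R(V)=A\cup B$ in which $A$ is the union of finitely many (perhaps no) infinite arithmetic progressions and $B$ has Banach density zero.
\end{thm}

Our conventions are those of \cite{Petsche}. Thus $X$ may be the spectrum of any finitely generated algebra over any field, and $\alpha$ may be any point of this scheme, closed or not. The {\em Banach density} of $S\subseteq\NN$ is
\begin{equation*}
d(S)=\limsup_{|I|\to+\infty}\frac{|S\cap I|}{|I|},
\end{equation*}
where $I$ runs over the finite intervals of $\NN$.

We prove the two theorems at once. Without reference to $V$, we choose a closed set $M$ which is minimal subject to $d(R(M))>0$. Minimality means that for any closed set $W$, either $\phi^k$ maps all of $M$ into $W$, or the visits to $M$ which are followed $k$ steps later by a visit to $W$ have density zero. Taking $W=M$ shows that $M$ is periodic. Taking $W=V$ then determines $R(V)$ on each residue class modulo the period.

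Several proofs are already known. Petsche obtains Theorem~\ref{ThmOne} from Poincar\'e recurrence on a Berkovich space, and deduces Theorem~\ref{ThmTwo} by induction on $\dim(V)$. Other measure-theoretic approaches come from the work of Favre \cite{Favre} and Gignac \cite{Gignac} on the Zariski topology, and of Xie \cite{XieCharp} on the constructible topology; see \cite{XieSurvey} \S5 for a survey. Bell-Hu-Satriano \cite{BHS} use heights to prove a version over $\overline{\mathbb Q}$ for ordinary upper density. Hossain \cite{Hossain} treats the result as a Noetherian form of Poincar\'e recurrence and gives a generalization to amenable semigroups.

The simplest proof we know of, and the closest to ours, is that of Bell-Ghioca-Tucker \cite{BGT}, which applies to all Noetherian spaces. It has three parts. A count over blocks of consecutive integers shows that a set of positive density meets one of its translates in positive density (\cite{BGT} Lemma 2.1). A minimal counterexample then gives Theorem~\ref{ThmOne} (\cite{BGT} Prop.~3.1). Finally, Theorem~\ref{ThmTwo} is reached by a second Noetherian induction, in which the space, the map, the starting point and the target all vary. That step forms the closures of the tails of a suborbit, constructs smaller dynamical systems from them, and reassembles the resulting return sets.

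The idea of intersecting a minimal set $M$ with $\phi^{-k}(M)$ is theirs, and our proof that $M$ is periodic is the second part of their argument. For the first part, which is a standard fact, we substitute a few lines about gaps. The third part we remove altogether, by observing that the same $M$ already controls the return set of every closed set, whether or not it contains $M$. We have not seen this second use of minimality elsewhere. With it, the data $X$, $\phi$, $\alpha$ stay fixed throughout, the Noetherian property is invoked once, and orbit closures, irreducible components and dimension play no role. The complete proof takes about a page and relies on none of the works cited.

In characteristic zero, the Dynamical Mordell-Lang Conjecture of Ghioca-Tucker \cite{GT} predicts that $B$ can be taken to be finite. This is known, for instance, for \'etale maps \cite{BGTEtale}, but to our knowledge it is open in general. In characteristic $p$ the prediction is false, so an argument like ours, which never sees the ground field, cannot establish it. The usual example goes back to Lech \cite{Lech}; a variant appears in \cite{Petsche}.

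\begin{ex}
Over $\FF_p(t)$, take $\phi(x,y)=((1+t)x,ty)$ on $\AA^2$, with $\alpha=(1,1)$ and $V=\{x=1+y\}$. Then $n\in R(V)$ exactly when $(1+t)^n=1+t^n$, so $R(V)=\{1,p,p^2,\dots\}$. This set is infinite and contains no infinite arithmetic progression.
\end{ex}


\section{A few facts about Banach density}\label{DensitySect}

Directly from the definition, $d$ is monotone, $d(S\cup T)\leq d(S)+d(T)$, finite sets have density zero, and $d(\NN)=1$. Also $d(S+k)=d(S)$ for $k\in\NN$, because $|(S+k)\cap I|$ and $|S\cap I|$ differ by at most $k$. We need just one further fact, a well-known combinatorial form of Poincar\'e recurrence.

\begin{lem}\label{GapLemma}
If $S\subseteq\NN$ and $d(S)>0$, then for some $k\geq1$ the set $S_k=\{n\in S\mid n+k\in S\}$ has positive Banach density.
\end{lem}

\begin{proof}
Choose an integer $N>1/d(S)$. Any two elements of $S$ lying outside $S_1\cup\dots\cup S_N$ differ by more than $N$, so these elements form a set of density at most $1/N$. Hence
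\begin{equation*}
d(S_1)+\dots+d(S_N)\geq d(S)-1/N>0. \qedhere
\end{equation*}
\end{proof}


\section{The proofs of Theorems \ref{ThmOne} and \ref{ThmTwo}}\label{ProofSect}

\begin{proof}[Proof of Theorems~\ref{ThmOne} and \ref{ThmTwo}]
Since $X$ is a Noetherian topological space and $d(R(X))=1$, there is a closed set $M\subseteq X$ which is minimal under inclusion subject to $d(R(M))>0$.

\medskip

{\em Claim: If $W\subseteq X$ is closed and $k\in\NN$, then either $\phi^k(M)\subseteq W$, or the set $\{n\in R(M)\mid n+k\in R(W)\}$ has Banach density zero.}

\medskip

Indeed, this set is the return set of $M\cap\phi^{-k}(W)$. If $\phi^k(M)\not\subseteq W$, then $M\cap\phi^{-k}(W)$ is a proper closed subset of $M$, and the Claim follows from the minimality of $M$.

First take $W=M$. By Lemma~\ref{GapLemma} applied to $S=R(M)$, the second alternative of the Claim fails for some $k=a\geq1$. Therefore $\phi^a(M)\subseteq M$. Choosing any $b\in R(M)$, we obtain
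\begin{equation}\label{Progression}
a\NN+b\subseteq R(M).
\end{equation}

Now take $W=V$, and for $0\leq k<a$ let $P_k=a\NN+b+k$. If $\phi^k(M)\subseteq V$, then $P_k\subseteq R(V)$ by $(\ref{Progression})$. If not, then again by $(\ref{Progression})$ we have
\begin{equation*}
P_k\cap R(V)\subseteq\{n\in R(M)\mid n+k\in R(V)\}+k,
\end{equation*}
and the right-hand side has density zero by the Claim.

Let $A$ be the union of those $P_k$ for which $\phi^k(M)\subseteq V$, and let $B=R(V)\setminus A$. The progressions $P_0,\dots,P_{a-1}$ cover all integers $n\geq b$, so $B$ is contained in the union of $\{0,\dots,b-1\}$ and finitely many sets of density zero. Thus $R(V)=A\cup B$ with $d(B)=0$, which proves Theorem~\ref{ThmTwo}. If $R(V)$ contains no infinite arithmetic progression, then $A$ is empty and $R(V)=B$, which proves Theorem~\ref{ThmOne}.
\end{proof}

\begin{rem}
The integers $a$ and $b$ were chosen before $V$ was mentioned. So one list of progressions $P_0,\dots,P_{a-1}$, depending only on $\phi$ and $\alpha$, serves for all closed sets $V$: each $P_k$ either lies in $R(V)$ or meets it in a set of Banach density zero.
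\end{rem}

\begin{rem}
We used only that $X$ is a Noetherian space and that $\phi$ is continuous, so the proof gives \cite{BGT} Thm.~1.4 in its full generality. It also covers a rational self-map of any variety, provided the orbit of $\alpha$ avoids the indeterminacy locus (\cite{BGT} Cor.~1.5). One replaces $X$ by the orbit itself, which is Noetherian in the subspace topology and is mapped continuously into itself by $\phi$.
\end{rem}


\end{document}
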